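\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
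\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dm}[1]{\,\mathrm{d}\mu(#1)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{The fractional Korn inequality on arbitrary sets:\\ a characterization and its consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all measurable subsets of $\R^d$ on which the fractional Korn inequality holds, for every $0<s<1$ and $1\le p<\infty$. The characterization consists of two explicit conditions on the distribution of the mass of the set. For compactly supported vector fields and $sp>1$ we show that the inequality holds in every open set, with no lower order term and with a constant that does not depend on the set. This is false whenever $sp\le1$. As applications, we prove the inequality without boundary conditions on all sets with the measure density property, which include John domains, and we exhibit a bounded planar domain on which it holds exactly when $p(1-s)>2-\log_38$.
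\end{abstract}

\section{Introduction and statement of main results}

Let $d\ge2$, $s\in(0,1)$ and $p\in[1,\infty)$, and let $\Omega\subset\R^d$ be a measurable set of positive measure. Throughout we write
\[
\alpha=d+sp,\qquad \be_{\bx\by}=\frac{\bx-\by}{|\bx-\by|},\qquad \cD(\bu)(\bx,\by)=\big(\bu(\bx)-\bu(\by)\big)\cdot\be_{\bx\by}.
\]
The projected difference $\cD(\bu)$ measures strain in linearized peridynamics \cite{Silling}. We compare the two seminorms
\[
[\bu]_{\cX^{s,p}(\Omega)}^p=\int_\Omega\int_\Omega\frac{|\cD(\bu)(\bx,\by)|^p}{|\bx-\by|^{\alpha}}\dd\by\dd\bx,\qquad
|\bu|_{W^{s,p}(\Omega)}^p=\int_\Omega\int_\Omega\frac{|\bu(\bx)-\bu(\by)|^p}{|\bx-\by|^{\alpha}}\dd\by\dd\bx,
\]
and denote by $\cX^{s,p}(\Omega)$ and $[W^{s,p}(\Omega)]^d$ the Banach spaces of all fields in $[L^p(\Omega)]^d$ for which they are finite. The first seminorm is the smaller one. It vanishes on the space $\cR$ of infinitesimal rigid motions $\bA\bx+\bb$, $\bA^T=-\bA$. The \emph{fractional Korn inequality} is the reverse estimate
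\begin{equation}\label{eq:Korn}
|\bu|_{W^{s,p}(\Omega)}\le C\left([\bu]_{\cX^{s,p}(\Omega)}+\|\bu\|_{L^p(\Omega)}\right).
\end{equation}

After work on the half-space \cite{Mengesha} and on $\R^d$ \cite{SM}, Mengesha and Scott \cite[Theorem 1.1]{MS} proved \eqref{eq:Korn} for $\bu\in[C^1_c(\Omega)]^d$ when $\Omega$ is a bounded $C^1$ domain, $p>1$ and $sp\ne1$; see also \cite{Rutkowski}. Harutyunyan and Mikayelyan \cite{HM1} showed that the $L^p$ term can then be dropped if $sp>1$, but not if $sp<1$. The boundary condition was removed in \cite{HMMS} for domains with a small Lipschitz constant. Acosta, Drelichman, Dur\'an, L\'opez-Garc\'ia and Ojea \cite{ADDLO} treated bounded uniform domains, and obtained on John domains an inequality for truncated seminorms. More recently, \cite{MS2} covered bounded Lipschitz domains for $1\le p\le\infty$, with control of the constants as $s\to1$. General kernels and nonlinear analogues are studied in \cite{Scott} on Lipschitz domains and in \cite{Harutyunyan,HM2} on uniform domains. To our knowledge, uniform domains are the largest class of bounded sets on which \eqref{eq:Korn} was known, and no characterization was available.

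In this paper we give one, with no assumption on $\Omega$. For $\bx\in\R^d$ and $r>0$ put
\[
\Theta(\bx,r)=1+\int_\Omega\frac{\dd\by}{(r+|\bx-\by|)^{\alpha}},\qquad
I(\bx,r)=\int_{\Omega\cap B_r(\bx)}\int_{\Omega\cap B_r(\bx)}|\by-\bz|^{p-\alpha}\dd\by\dd\bz .
\]
Our two conditions ask for a constant $K\ge1$ such that for all $\bx\in\Omega$, $r>0$ and $\bb\in\Sph$,
\begin{align}
\Theta(\bx,r)&\le K\bigg(1+\int_{\Omega\setminus B_r(\bx)}\frac{|\bb\cdot\be_{\bx\by}|^p}{|\bx-\by|^{\alpha}}\dd\by\bigg),\tag{A}\label{A}\\
I(\bx,r)&\le K\,r^{p+\alpha}\,\Theta(\bx,r)^2.\tag{B}\label{B}
\end{align}
Condition \eqref{A} says that the long bonds issuing from $\bx$ resist a displacement in every direction, so it excludes thin pieces. Condition \eqref{B} says that the energy of a rotation is not carried mostly by very short bonds, so it excludes pieces that resemble a fractal of low dimension. It is automatic if $p\ge\alpha$. The main result is the following.

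\begin{theorem}[Fractional Korn's inequality for measurable sets]\label{thm:main}
Let $d\ge2$, $s\in(0,1)$, $p\in[1,\infty)$, and let $\Omega\subset\R^d$ be measurable with $|\Omega|>0$. The following are equivalent.
\begin{itemize}
\item[(i)] There is $C$ such that \eqref{eq:Korn} holds for all $\bu\in[C_c^\infty(\R^d)]^d$.
\item[(ii)] There is $C$ such that \eqref{eq:Korn} holds for all $\bu\in[L^p(\Omega)]^d$.
\item[(iii)] $\cX^{s,p}(\Omega)=[W^{s,p}(\Omega)]^d$.
\item[(iv)] $\Omega$ satisfies \eqref{A} and \eqref{B}.
\end{itemize}
The constants in (i), (ii) and (iv) can be bounded in terms of one another and of $d,s,p$. If $\Omega$ is bounded, these statements are also equivalent to
\begin{itemize}
\item[(v)] There is $C$ such that $\inf_{\bv\in\cR}|\bu-\bv|_{W^{s,p}(\Omega)}\le C[\bu]_{\cX^{s,p}(\Omega)}$ for all $\bu\in[L^p(\Omega)]^d$.
\end{itemize}
\end{theorem}

For compactly supported fields, which is the setting of \cite{MS}, the answer depends on the size of $sp$.

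\begin{theorem}[Fractional Korn's inequality for compactly supported fields]\label{thm:first}
Let $d\ge2$, $s\in(0,1)$ and $p\in(1,\infty)$.
\begin{itemize}
\item[(a)] If $sp>1$, there is $C=C(d,s,p)$ such that for every open set $\Omega\subset\R^d$ and every $\bu\in[C_c^1(\Omega)]^d$,
\[
|\bu|_{W^{s,p}(\R^d)}\le C\,[\bu]_{\cX^{s,p}(\Omega)}.
\]
\item[(b)] If $sp\le1$ and $\Omega$ is a bounded open set with $\cH^{d-sp}(\partial\Omega)<\infty$, then \eqref{eq:Korn} holds on $[C_c^1(\Omega)]^d$ if and only if $\Omega$ satisfies \eqref{A} and \eqref{B}.
\end{itemize}
\end{theorem}

The hypothesis in (b) is met whenever $\cH^{d-1}(\partial\Omega)<\infty$. The next two statements show how the conditions are used.

\begin{corollary}\label{cor:density}
Suppose that $|\Omega\cap B_\rho(\bx)|\ge\kappa\rho^d$ for some $\kappa>0$ and all $\bx\in\Omega$, $\rho\le1$. Then \eqref{eq:Korn} holds for all $\bu\in[L^p(\Omega)]^d$, with $C=C(d,s,p,\kappa)$.
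\end{corollary}

This measure density condition holds in every John domain. Among domains it characterizes the $W^{s,p}$-extension property \cite{Zhou}. It is not necessary for \eqref{eq:Korn}, as part (b) below shows.

\begin{proposition}\label{prop:examples}
\begin{itemize}
\item[(a)] For $a>1$, the cusp $\{(x_1,\bx'):0<x_1<1,\ |\bx'|<x_1^a\}$ violates \eqref{A} for all $s$ and $p$.
\item[(b)] There is a bounded domain in $\R^2$, with boundary of finite length and without the measure density property, which satisfies \eqref{A} for all $s$ and $p$, and satisfies \eqref{B} if and only if $p(1-s)>2-\log_38$.
\end{itemize}
\end{proposition}

In particular, for $p>1$ the inequality of \cite{MS} holds in all bounded domains if and only if $sp>1$. We emphasize what is not proved here. We consider only the fractional kernel, and we do not follow the constants as $s\to1$. The bound for $K$ in terms of $C$ comes from compactness and is not explicit. If $sp\le1$ and $\cH^{d-sp}(\partial\Omega)=\infty$, then \eqref{A} and \eqref{B} still suffice for \eqref{eq:Korn} on $[C_c^1(\Omega)]^d$, but we do not claim that they are necessary.

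The proof of sufficiency compares a short bond with much longer ones and absorbs the error. It starts from an algebraic identity similar to those in \cite[Proposition 1.2]{TM} and \cite[Section 3.1]{HM2}. The delicate point in the converse is \eqref{B}. If it fails, a blow-up produces a singular measure that supports the classical Korn inequality, and we rule this out with a theorem of De Philippis and Rindler \cite{DPR}. Theorem \ref{thm:first}(a) rests on the slicing method of Loss and Sloane \cite{LS}. The idea of combining a Hardy inequality with Korn's inequality on $\R^d$ appears in \cite[Proposition 4.1]{Rutkowski}.

The paper is organized as follows. Section \ref{sec:suff} shows that \eqref{A} and \eqref{B} are sufficient. Section \ref{sec:nec} shows that they are necessary and completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:first} is proved in Section \ref{sec:first}, and Corollary \ref{cor:density} and Proposition \ref{prop:examples} in Section \ref{sec:appl}. Two auxiliary inequalities are left to the appendix.

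\section{Fractional Korn's inequality under conditions (A) and (B)}\label{sec:suff}

Let $\mu$ be Lebesgue measure restricted to $\Omega$. We abbreviate $\cW(\bu)=|\bu|^p_{W^{s,p}(\Omega)}$, $\cE(\bu)=[\bu]^p_{\cX^{s,p}(\Omega)}$ and $B_r=B_r(\bzero)$, and we set
\[
T(\bx,r)=\int_{\R^d\setminus B_r(\bx)}|\bx-\by|^{-\alpha}\dm{\by}.
\]
In this section $C$, $c$ and the constants implicit in $\approx$ depend only on $d,s,p,K$.

The function $\Theta(\bx,\cdot)$ is continuous, nonincreasing and tends to $1$ at infinity, while $r^\alpha\Theta(\bx,r)$ is nondecreasing. Also $\Theta(\bx',r)\le(1+|\bx-\bx'|/r)^\alpha\Theta(\bx,r)$. Thus $\Theta$ changes by a bounded factor when $r$ does, or when $\bx$ moves by a bounded multiple of $r$. We use this without comment. Moreover, $T\le2^\alpha\Theta$ and
\begin{gather}
\Theta(\bx,r)\approx1+r^{-\alpha}\mu(B_r(\bx))+T(\bx,r)\approx1+\sum_{j\ge0}(2^jr)^{-\alpha}\mu(B_{2^jr}(\bx)),\label{eq:dyadic}\\
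\Theta(\bx,r)\le1+Cr^{-sp},\qquad I(\bx,r)\le Cr^{2d+p-\alpha}.\label{eq:trivial}
\end{gather}
By \eqref{eq:trivial}, it is enough to verify \eqref{A} and \eqref{B} for small $r$.

The following lemma shows that \eqref{B} improves itself. Its hypothesis \eqref{eq:A0} is weaker than \eqref{A}.

\begin{lemma}\label{lem:short}
Suppose that for all $\bx\in\Omega$ and $r>0$ we have \eqref{B} and
\begin{equation}\label{eq:A0}
\Theta(\bx,r)\le K\big(1+T(\bx,r)\big).
\end{equation}
Then for all $\bx\in\Omega$, $r>0$ and $0<\delta\le1/10$,
\[
\int_{B_r(\bx)}\int_{B_{\delta r}(\by)}|\by-\bz|^{p-\alpha}\dm{\bz}\dm{\by}\le\frac{C}{|\log\delta|}\,r^p\,\mu(B_{6r}(\bx))\,\Theta(\bx,r).
\]
\end{lemma}

\begin{proof}
Write $\Theta_0=\Theta(\bx,r)$. Suppose first that $p\ge\alpha$. For $\by\in\Omega$ let $N(t)=t^\alpha\Theta(\by,t)$. By \eqref{eq:A0},
\[
tN'(t)=\alpha t^\alpha+\alpha t^\alpha\int\frac{|\by-\bz|}{(t+|\by-\bz|)^{\alpha+1}}\dm{\bz}\ge ct^\alpha\big(1+T(\by,t)\big)\ge\eta N(t),
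\]
with $\eta=c/K$. For $\by\in\Omega\cap B_r(\bx)$ this gives $\mu(B_{\delta r}(\by))\le CN(\delta r)\le C\delta^\eta r^\alpha\Theta_0$. Since $|\by-\bz|^{p-\alpha}\le r^{p-\alpha}$ in the integral, the lemma follows.

Now let $p<\alpha$. We first prove that
\begin{equation}\label{eq:strongB}
I(\bx,r)\le Cr^p\mu(B_{2r}(\bx))\,\Theta_0 .
\end{equation}
Let $\vartheta(\by,t)=\int_{B_{2r}(\bx)}(t+|\by-\bw|)^{-\alpha}\dm{\bw}$. For $\by\in B_r(\bx)$ we have $\Theta(\by,t)\le C\Theta_0+\vartheta(\by,t)$ and $\vartheta(\by,r)\le2^\alpha\Theta_0$. If $\by\in\Omega\cap B_r(\bx)$ is a density point of $\Omega$, then $\vartheta(\by,t)\to\infty$ as $t\to0$. So there is $t_\by\in(0,r]$ with $\vartheta(\by,t_\by)=2^\alpha\Theta_0$, and then $\Theta(\by,t_\by)\le C\Theta_0$. Vitali's lemma selects disjoint balls $B^i=B_{t_i}(\by_i)$, $t_i=t_{\by_i}$, such that each $B_{t_\by}(\by)$ lies in some $5B^i$.

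Almost every pair $(\by,\bz)$ in the integral $I(\bx,r)$ that belongs to no $5B^i\times5B^i$ satisfies $t_\by\le|\by-\bz|\le2r$. These pairs therefore contribute at most $Cr^p\mu(B_r(\bx))\Theta_0$. By \eqref{B}, the others contribute at most
\[
C\sum_it_i^{p+\alpha}\Theta_0\,\vartheta(\by_i,t_i)=C\Theta_0\int_{B_{2r}(\bx)}\sum_i\frac{t_i^{p+\alpha}}{(t_i+|\by_i-\bw|)^\alpha}\dm{\bw}.
\]
The $i$th summand is at most $r^{p-1}t_i^d(t_i+|\by_i-\bw|)^{1-d}\le Cr^{p-1}\int_{B^i}|\bv-\bw|^{1-d}\dd\bv$. The $B^i$ are disjoint subsets of $B_{4r}(\bw)$, so the sum is at most $Cr^p$. This proves \eqref{eq:strongB}.

Let $J(t)=\int_{B_r(\bx)}\int_{B_t(\by)}|\by-\bz|^{p-\alpha}\dm{\bz}\dm{\by}$ for $t\le r/5$. Take a maximal $t$-separated subset $\{\bz_i\}$ of $\Omega\cap B_r(\bx)$. By \eqref{eq:strongB} and the bounded overlap of the balls $B_{4t}(\bz_i)$,
\begin{align*}
J(t)&\le\sum_iI(\bz_i,2t)\le Ct^p\int_{B_{2r}(\bx)}\Theta(\by,t)\dm{\by}\\
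&\le Ct^p\mu(B_{2r}(\bx))\Theta_0+C\int_{B_{3r}(\bx)}\int_{B_{3r}(\bx)}\frac{t^p}{(t+|\by-\bz|)^\alpha}\dm{\bz}\dm{\by}.
\end{align*}
Since $p<\alpha$, we have $\int_0^\infty t^{p-1}(t+h)^{-\alpha}\dd t=Ch^{p-\alpha}$. As $J$ is nondecreasing,
\[
J(\delta r)\log\frac1{5\delta}\le\int_0^{r/5}J(t)\frac{\dd t}{t}\le Cr^p\mu(B_{2r}(\bx))\Theta_0+CI(\bx,3r).
\]
One more application of \eqref{eq:strongB} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:suff}
If $\Omega$ satisfies \eqref{A} and \eqref{B}, then \eqref{eq:Korn} holds for all $\bu\in[L^p(\Omega)]^d$, with $C=C(d,s,p,K)$.
\end{proposition}

\begin{proof}
All points below belong to $\Omega$. Define the \emph{level} of a pair by $\ell(\bx,\by)=\Theta(\bx,|\bx-\by|)$, so that $\ell(\bx,\by)\approx\ell(\by,\bx)$. Since $T\le2^\alpha\Theta$ and $\Theta(\bx,\cdot)$ is nonincreasing,
\begin{equation}\label{eq:level}
\int_{\{\by:\ \ell(\bx,\by)\le t\}}|\bx-\by|^{-\alpha}\dm{\by}\le2^\alpha t\qquad\text{for all }t>0.
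\end{equation}
Let $\delta\le1/10$ be a parameter; the constants below do not depend on it. Call $(\bx,\by)$ \emph{short} if $t:=\delta^\alpha\ell(\bx,\by)\ge4K$. By \eqref{eq:level}, the pairs that are not short contribute at most $C\delta^{-\alpha}\|\bu\|^p_{L^p(\Omega)}$ to $\cW(\bu)$.

\smallskip\noindent\textbf{A pointwise estimate.} For a short pair define
\[
Z=\Big\{\bz:\ \frac{t}{2^{\alpha+2}K}<\ell(\bx,\bz)\le t\Big\},\qquad\dd\pi(\bz)=\frac{\mathbf 1_Z(\bz)}{t\,|\bx-\bz|^\alpha}\dm{\bz}.
\]
The measure $\pi$ has mass at most $2^\alpha$ by \eqref{eq:level}. Apply \eqref{A} at a radius $r$ with $\Theta(\bx,r)=t$. Every $\bz\notin B_r(\bx)$ has $\ell(\bx,\bz)\le t$. By \eqref{eq:level}, those outside $Z$ contribute at most $t/(4K)$ to the integral in \eqref{A}, and also $1\le t/(4K)$. Hence
\begin{equation}\label{eq:elliptic}
|\bb|^p\le2K\int|\bb\cdot\be_{\bx\bz}|^p\dd\pi(\bz)\qquad\text{for all }\bb\in\R^d.
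\end{equation}
For $\bz\in Z$ we have $\Theta(\bx,|\bx-\bz|)\le\delta^\alpha\Theta(\bx,|\bx-\by|)$. The monotonicity of $\Theta$ and of $r^\alpha\Theta$ then gives
\begin{equation}\label{eq:separation}
|\bx-\by|\le\delta|\bx-\bz|\qquad\text{for all }\bz\in Z.
\end{equation}
We use the identity
\[
\big(\bu(\bx)-\bu(\by)\big)\cdot\be_{\bx\bz}=\cD(\bu)(\bx,\bz)-\cD(\bu)(\by,\bz)+\big(\bu(\by)-\bu(\bz)\big)\cdot(\be_{\by\bz}-\be_{\bx\bz}),
\]
in which $|\be_{\by\bz}-\be_{\bx\bz}|\le2|\bx-\by|/|\bx-\bz|\le2\delta$. By \eqref{eq:elliptic} with $\bb=\bu(\bx)-\bu(\bz)$,
\[
|\bu(\by)-\bu(\bz)|^p\le C|\bu(\bx)-\bu(\by)|^p+C\int\big(|\cD(\bu)(\bx,\bw)|^p+|\bu(\bz)-\bu(\bw)|^p\big)\dd\pi(\bw).
\]
Now take $\bb=\bu(\bx)-\bu(\by)$ in \eqref{eq:elliptic} and insert the last two displays. For small $\delta$ the term $C\delta^p|\bu(\bx)-\bu(\by)|^p$ is absorbed, and we obtain
\begin{equation}\label{eq:pointwise}
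\begin{split}
|\bu(\bx)-\bu(\by)|^p&\le C\int\big(|\cD(\bu)(\bx,\bz)|^p+|\cD(\bu)(\by,\bz)|^p\big)\dd\pi(\bz)\\
&\quad+C\iint\frac{|\bx-\by|^p}{|\bx-\bz|^p}|\bu(\bz)-\bu(\bw)|^p\dd\pi(\bz)\dd\pi(\bw).
\end{split}
\end{equation}

We do not yet know that $\cW(\bu)$ is finite, so we truncate. For $\tau>0$ let $g(h)=\min\{1,h/\tau\}^{\alpha-1}$, and define $\cW_\tau(\bu)$ like $\cW(\bu)$ but with the kernel $g(|\bx-\by|)|\bx-\by|^{-\alpha}$. This kernel is integrable because $d\ge2$, so $\cW_\tau(\bu)<\infty$. Multiply \eqref{eq:pointwise} by it and integrate over the short pairs. Call the two resulting terms $\mathrm{I}$ and $\mathrm{II}$.

\smallskip\noindent\textbf{Estimate of $\mathrm{I}$.} On the domain of integration $t\approx\ell(\bx,\bz)$ and $\ell(\bx,\by)\le C\delta^{-\alpha}\ell(\bx,\bz)$. In the term with $\cD(\bu)(\bx,\bz)$ we use $g\le1$ and integrate first in $\by$. By \eqref{eq:level} the result is at most $C\delta^{-\alpha}\cE(\bu)$. By \eqref{eq:separation} we also have $|\by-\bz|\approx|\bx-\bz|$, $t\approx\ell(\by,\bz)$ and $\ell(\by,\bx)\le C\delta^{-\alpha}\ell(\by,\bz)$. So the term with $\cD(\bu)(\by,\bz)$ is bounded in the same way by integrating first in $\bx$. Thus $\mathrm{I}\le C\delta^{-\alpha}\cE(\bu)$.

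\smallskip\noindent\textbf{Estimate of $\mathrm{II}$.} We have $\mathrm{II}=C\iint|\bu(\bz)-\bu(\bw)|^pH(\bz,\bw)\dm{\bz}\dm{\bw}$, where
\[
H(\bz,\bw)=\iint\frac{g(|\bx-\by|)\,|\bx-\by|^{p-\alpha}}{t^2\,|\bx-\bz|^{\alpha+p}\,|\bx-\bw|^\alpha}\dm{\by}\dm{\bx}
\]
and the integral is over the short pairs for which $\bz,\bw\in Z$. Let $h=|\bz-\bw|$ and $R_j=2^jh$, $j\in\mathbb Z$. Split the integral according to which point $\bv\in\{\bz,\bw\}$ is nearer to $\bx$, and according to the $j$ with $R_j/2\le|\bx-\bv|<R_j$. On such a piece the other point $\bv'$ satisfies $|\bx-\bv'|\ge\max\{h,R_j\}/2$, so
\[
|\bx-\bz|^{\alpha+p}|\bx-\bw|^\alpha\ge cR_j^{\alpha+p}\max\{h,R_j\}^\alpha .
\]
Furthermore $t\approx\ell(\bx,\bv)\approx\Theta(\bv,R_j)$, and $|\bx-\by|<\delta R_j$ by \eqref{eq:separation}. By Lemma \ref{lem:short}, the piece contributes at most
\[
\frac{C}{|\log\delta|}\,\frac{g(R_j)}{\max\{h,R_j\}^\alpha}\,q_j,\qquad q_j=\frac{R_j^{-\alpha}\mu(B_{6R_j}(\bv))}{\Theta(\bv,R_j)}.
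\]
For $j\ge0$ we use $q_j\le C$ and $g(R_j)R_j^{-\alpha}\le2^{-j}g(h)h^{-\alpha}$. For $j<0$ we have $g(R_j)\le g(h)$ and $|\bx-\bv'|\approx h$. Such a piece is therefore empty unless
\[
\Theta(\bv,R_j)\approx t\approx\ell(\bx,\bv')\approx\Theta(\bv,h).
\]
The sum of $q_j$ over any finite set of these $j$ is at most $C$, by \eqref{eq:dyadic} applied at the smallest of the radii involved. Hence $H(\bz,\bw)\le C|\log\delta|^{-1}g(h)h^{-\alpha}$.

\smallskip
Collecting the estimates,
\[
\cW_\tau(\bu)\le C\delta^{-\alpha}\big(\cE(\bu)+\|\bu\|_{L^p(\Omega)}^p\big)+C|\log\delta|^{-1}\cW_\tau(\bu).
\]
We fix $\delta$ small, absorb the last term, and let $\tau\to0$.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

In this section we assume that
\begin{equation}\label{eq:K0}
\cW(\bu)\le C_0\big(\cE(\bu)+\|\bu\|^p_{L^p(\Omega)}\big)\qquad\text{for all }\bu\in[C_c^\infty(\R^d)]^d,
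\end{equation}
and constants depend only on $d,s,p,C_0$. We fix $\phi\in C_c^\infty(B_2)$ with $0\le\phi\le1$ and $\phi=1$ on $B_1$. We need the following result.

\begin{theorem}[{De Philippis and Rindler \cite[Corollary 1.13]{DPR}}]\label{thm:DPR}
Let $\Sigma$ be a finite $\R^{d\times d}$-valued measure on $\R^d$ whose row-wise divergence is a finite measure. Then $\mathrm{d}\Sigma/\mathrm{d}|\Sigma|$ has rank at most $d-1$ almost everywhere with respect to the singular part of $|\Sigma|$.
\end{theorem}

The first paragraph of the next proof is the known fact that the gradient is not closable with respect to a singular measure; compare \cite{ABM,DLP}. The test fields in the second paragraph are modeled on the Kirchhoff--Love ansatz for plates.

\begin{lemma}\label{lem:singular}
Let $\Gamma$ be a finite nonnegative measure on $B_2\times\Sph$ such that
\begin{equation}\label{eq:localKorn}
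\int|\nabla\bu(\bx)\be|^p\dd\Gamma(\bx,\be)\le C_0\int|\be\cdot\nabla\bu(\bx)\be|^p\dd\Gamma(\bx,\be)\qquad\text{for all }\bu\in[C_c^\infty(B_2)]^d .
\end{equation}
If the projection $\nu$ of $\Gamma$ on $B_2$ is singular with respect to Lebesgue measure, then $\nu=0$.
\end{lemma}

\begin{proof}
Suppose $\nu\ne0$, and regard $\nu$ as a measure on $\R^d$. Let $q=p+1$, and let $Y$ be the space of those $\sigma\in[L^{q'}(\nu)]^d$ for which $\dv(\sigma\nu)$ is a finite measure. If $Y$ were dense, it would contain fields $\sigma_1,\dots,\sigma_d$ so close to the coordinate vectors that they are linearly independent on a set of positive $\nu$-measure. This contradicts Theorem \ref{thm:DPR}. So some nonzero $\bn\in[L^q(\nu)]^d$ annihilates $Y$. Now consider the subspace $\{(g,\nabla g):g\in C_c^\infty(\R^d)\}$ of $C_0(\R^d)\times[L^q(\nu)]^d$. A functional $(m,\sigma)$ that vanishes on it satisfies $\dv(\sigma\nu)=m$, and so it vanishes at $(0,\bn)$. By the Hahn--Banach theorem there are $g_k\in C_c^\infty(\R^d)$ with $g_k\to0$ uniformly and $\nabla g_k\to\bn$ in $L^q(\nu)$.

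Choose an $L^p(\nu)$-Lebesgue point $\bx_0\in B_2$ of $\bn$ at which $\bn_0=\bn(\bx_0)\ne\bzero$ and $\rho^{-d}\nu(B_\rho(\bx_0))\to\infty$ as $\rho\to0$. Multiplying $\bn$ by a constant, we may assume $|\bn_0|=1$. There are arbitrarily small $\rho$ with $\nu(B_{2\rho}(\bx_0))\le2^d\nu(B_\rho(\bx_0))$. For such a $\rho$ and a unit vector $\ba\perp\bn_0$, put
\[
\psi(\bx)=\ba\cdot(\bx-\bx_0)\,\phi\big((\bx-\bx_0)/\rho\big),\qquad\bu_k=\psi\,\bn_0-g_k\nabla\psi .
\]
Then $\nabla\bu_k\,\be\to(\nabla\psi\cdot\be)\bn_0-(\bn\cdot\be)\nabla\psi$ in $L^p(\Gamma)$. The component of the limit along $\be$ is $(\nabla\psi\cdot\be)\,(\bn_0-\bn)\cdot\be$. Since $|\nabla\psi|\le C$, and $\nabla\psi=\ba$ on $B_\rho(\bx_0)$, inequality \eqref{eq:localKorn} yields
\[
\int_{B_\rho(\bx_0)\times\Sph}\big|(\ba\cdot\be)\bn_0-(\bn_0\cdot\be)\ba\big|^p\dd\Gamma\le C\int_{B_{2\rho}(\bx_0)}|\bn-\bn_0|^p\dd\nu .
\]
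The integrand on the left is $\big((\ba\cdot\be)^2+(\bn_0\cdot\be)^2\big)^{p/2}$. Summing over an orthonormal basis of $\bn_0^\perp$, we get $\nu(B_\rho(\bx_0))\le o(1)\,\nu(B_{2\rho}(\bx_0))$ as $\rho\to0$, a contradiction.
\end{proof}

Define $F(\bx,r)=r^{-d}\big(r^{\alpha-p}I(\bx,r)\big)^{1/2}$. This function is bounded by \eqref{eq:trivial}, and \eqref{B} is the statement $F\le K^{1/2}r^{sp}\Theta$.

\begin{lemma}\label{lem:blowup}
For every $\varepsilon>0$ there is $M=M(\varepsilon,d,s,p,C_0)$ such that for all $\bx\in\R^d$ and $r>0$,
\begin{equation}\label{eq:submean}
F(\bx,r)\le\varepsilon\int_0^1\tau^{p(1-s)/2}\fint_{B_{4r}(\bx)}F(\bz,\tau r)\dd\bz\,\frac{\dd\tau}{\tau}+Mr^{sp}\Theta(\bx,r).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are sets $\Omega_j$ satisfying \eqref{eq:K0}, and $\bx_j,r_j$, for which \eqref{eq:submean} fails with $M=j$. Let $F_j>0$ be the corresponding left-hand side. Let $\mu_j$ be $F_j^{-1}$ times Lebesgue measure on $(\Omega_j-\bx_j)/r_j$, and let $\lambda_j=r_j^{sp}/F_j$. Define $I_j,\cW_j,\cE_j$ with $\mu_j$ in place of $\mu$. By scaling, $I_j(\bzero,1)=1$ and
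\begin{gather}
\cW_j(\bu)\le C_0\Big(\cE_j(\bu)+\lambda_j\int|\bu|^p\dd\mu_j\Big)\qquad\text{for all }\bu\in[C_c^\infty(\R^d)]^d,\label{eq:b1}\\
\lambda_j+\int(1+|\by|)^{-\alpha}\dd\mu_j(\by)\le\frac1j,\label{eq:b2}\\
\int_0^1\fint_{B_4}\big(\tau^{-d}I_j(\bz,\tau)\big)^{1/2}\dd\bz\,\frac{\dd\tau}\tau\le\frac1\varepsilon.\label{eq:b3}
\end{gather}
Let $\Gamma_j$ be the image of the measure $|\by-\bz|^{p-\alpha}\dd\mu_j(\by)\dd\mu_j(\bz)$ on $B_3\times B_3$ under the map $(\by,\bz)\mapsto(\by,\be_{\by\bz})$. By \eqref{eq:b2}, for each $\delta>0$ the mass of the pairs with $|\by-\bz|\ge\delta$ tends to zero. For $\bz_0\in B_3$ we have $I_j(\bz_0,1/4)\le I_j(\bz,\tau)$ whenever $|\bz-\bz_0|<1/4$ and $\tau>1/2$. So \eqref{eq:b3} bounds $I_j(\bz_0,1/4)$, and by a finite covering the $\Gamma_j$ have bounded mass. A subsequence converges weakly to a measure $\Gamma$ on $\overline{B_3}\times\Sph$. Its projection $\nu$ satisfies $\nu(\overline{B_1})\ge1$.

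Let $\bu\in[C_c^\infty(B_2)]^d$. By \eqref{eq:b2}, the last term in \eqref{eq:b1} tends to zero, and so do the contributions to $\cW_j(\bu)$ and $\cE_j(\bu)$ of pairs outside $B_3\times B_3$. On $B_3\times B_3$ we have
\[
\frac{\bu(\by)-\bu(\bz)}{|\by-\bz|}=\nabla\bu(\by)\be_{\by\bz}+O(|\by-\bz|).
\]
Since the mass concentrates on the diagonal, \eqref{eq:b1} becomes \eqref{eq:localKorn} in the limit.

Concentration on the diagonal also gives $\nu(B_{\tau/2}(\bz))\le\liminf_jI_j(\bz,\tau)$ for $\bz\in B_2$ and $\tau<1$. By \eqref{eq:b3} and Fatou's lemma,
\[
\int_0^1\big(\tau^{-d}\nu(B_{\tau/2}(\bz))\big)^{1/2}\frac{\dd\tau}\tau<\infty\qquad\text{for Lebesgue almost every }\bz\in B_2 .
\]
The density of $\nu$ with respect to Lebesgue measure therefore vanishes almost everywhere in $B_2$. So the restriction of $\nu$ to $B_2$ is singular and nonzero, which contradicts Lemma \ref{lem:singular}.
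\end{proof}

\begin{proposition}\label{prop:B}
Condition \eqref{B} holds for all $\bx\in\R^d$ and $r>0$.
\end{proposition}

\begin{proof}
Fix $\bx$ and $r$. Let $w(\by)=(r+|\bx-\by|)^{-\alpha}$, $G(t)=\int_{\R^d}F(\by,t)w(\by)\dd\by$ and $G^*=\sup_{t\le r}G(t)$. Then $G^*<\infty$, because $F$ is bounded. For $t\le r$,
\[
t^{sp}\int_{\R^d}(t+|\by-\bz|)^{-\alpha}w(\by)\dd\by\le Cw(\bz),
\]
since for each $\by$ one of $r+|\bx-\by|$ and $|\by-\bz|$ is at least $(r+|\bx-\bz|)/2$. Together with $t^{sp}\int w\le C$, this gives $\int t^{sp}\Theta(\by,t)w(\by)\dd\by\le C\Theta(\bx,r)$.

Apply \eqref{eq:submean} at $(\by,t)$ and integrate against $w(\by)\dd\by$. As $w(\by)\le5^\alpha w(\bz)$ for $|\by-\bz|\le4r$, we find
\[
G^*\le C\varepsilon G^*+CM\Theta(\bx,r),
\]
with $C$ independent of $\varepsilon$. A small choice of $\varepsilon$ gives $G(r)\le C\Theta(\bx,r)$. Finally, $F(\bx,r/2)\le CF(\by,r)$ for $\by\in B_{r/2}(\bx)$. Hence $r^{-sp}F(\bx,r/2)\le CG(r)\le C\Theta(\bx,r/2)$.
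\end{proof}

To prove \eqref{A} it is convenient to remove the sharp cutoff. Define
\[
S(\bx,r)=1+\int\frac{|\bx-\by|^p\dm{\by}}{(r+|\bx-\by|)^{\alpha+p}},\qquad
S_\bb(\bx,r)=1+\int\frac{|\bb\cdot(\bx-\by)|^p\dm{\by}}{(r+|\bx-\by|)^{\alpha+p}}.
\]
The ball $B_{\delta r}(\bx)$ contributes at most $\delta^p\Theta(\bx,r)$ to either integral, and $\Theta(\bx,\delta r)\le\delta^{-\alpha}\Theta(\bx,r)$. Taking $\delta$ small, we see that a uniform bound $\Theta\le CS$ implies \eqref{eq:A0}, and a uniform bound $\Theta\le CS_\bb$ implies \eqref{A}.

\begin{lemma}\label{lem:noatom}
We have $\Theta(\bx,r)\le CS(\bx,r)$ for all $\bx\in\R^d$ and $r>0$.
\end{lemma}

\begin{proof}
For $0<\delta\le1$,
\begin{equation}\label{eq:split}
\Theta(\bx,r)\le r^{-\alpha}\mu(B_{\delta r}(\bx))+(1+1/\delta)^pS(\bx,r).
\end{equation}
If $p<\alpha$, then $(2\delta r)^{p-\alpha}\mu(B_{\delta r}(\bx))^2\le I(\bx,r)$. By Proposition \ref{prop:B}, the first term on the right of \eqref{eq:split} is at most $C\delta^{(\alpha-p)/2}\Theta(\bx,r)$, and it can be absorbed.

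Let $p\ge\alpha$, and put $m=\mu(B_r(\bx))$ and $h=r^\alpha S(\bx,r)>0$. By \eqref{eq:split} it suffices to show that $h>\varepsilon m$ for a fixed $\varepsilon>0$. Take $\bx=\bzero$, and let $\bu(\by)=\phi(\by/r)\bA\by$ with $\bA$ skew-symmetric and $|\bA|=1$. Since $\bA\by\cdot\be_{\by\bz}=\bA\bz\cdot\be_{\by\bz}$,
\[
|\cD(\bu)(\by,\bz)|\le|\phi(\by/r)-\phi(\bz/r)|\,|\by|.
\]
By symmetry it is enough to consider $|\by|\le|\bz|$. The right side then vanishes unless $|\by|<2r$ and $|\bz|\ge r$. For these pairs $|\phi(\by/r)-\phi(\bz/r)|^p|\by-\bz|^{-\alpha}\le C|\bz|^{-\alpha}$, where we use $p\ge\alpha$ if $|\bz|\le4r$. Thus
\[
\cE(\bu)+\|\bu\|_{L^p(\Omega)}^p\le C\big(1+T(\bzero,r)\big)\int_{B_{2r}}|\by|^p\dm{\by}\le Cr^{p-\alpha}h^2 .
\]
Summing \eqref{eq:K0} over a basis of skew-symmetric matrices, we get
\[
\int_{B_r}\int_{B_r}|\by-\bz|^p\dm{\by}\dm{\bz}\le Cr^ph^2 .
\]
Suppose that $h\le\varepsilon m$ with $\varepsilon$ small. Since $\mu(B_r\setminus B_{r/2})\le Ch$, we have $\mu(B_{r/2})\ge m/2$. So there is $\bx'\in B_{r/2}$ with $\int_{B_r}|\by-\bx'|^p\dm{\by}\le C\varepsilon r^ph$. Let $m'$ and $h'$ be the quantities associated with the ball $B_{\tau r}(\bx')$. Splitting the integral in $S(\bx',\tau r)$ at $\partial B_r$, and using Chebyshev's inequality, we find
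\[
h'\le C\tau^\alpha h+C\varepsilon\tau^{-p}h,\qquad m'\ge m-C\varepsilon\tau^{-p}h .
\]
Choose first $\tau\le1/2$ and then $\varepsilon\le1/4$ so that $h'\le h/2$ and $m'\ge m-h$. Then $h'\le\varepsilon m'$, and the step can be repeated. This produces balls of radii $\tau^kr\to0$ and of $\mu$-measure at least $m-2h\ge m/2>0$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:A}
Condition \eqref{A} holds.
\end{proposition}

\begin{proof}
Fix a point of $\Omega$, which we take to be $\bzero$, and fix $r>0$ and $\bb\in\Sph$. Let $R$ maximize $\rho^{-\alpha-1/2}\mu(B_\rho)$ over $\rho\ge r$, and put $m=\mu(B_R)>0$. Then
\begin{equation}\label{eq:doubling}
\mu(B_\rho)\le(\rho/R)^{\alpha+1/2}m\qquad\text{for all }\rho\ge r .
\end{equation}
By \eqref{eq:dyadic} this gives $\Theta(\bzero,r)\le C\Theta(\bzero,R)$. Also $S_\bb(\bzero,R)\le S_\bb(\bzero,r)$. So it suffices to prove $\Theta(\bzero,R)\le CS_\bb(\bzero,R)$.

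Let $f_0(\by)=\phi(\by/R)$ and $f_i(\by)=\phi(\by/R)y_i/R$ for $1\le i\le d$. For $\by\in B_R$ and every $\bz$,
\[
\sum_{i=0}^d|f_i(\by)-f_i(\bz)|\ge\frac{c\,|\by-\bz|}{R+|\by-\bz|}.
\]
For $|\bz|\ge2R$ this follows from $f_0(\by)-f_0(\bz)=1$. For $|\bz|<2R$ it follows from $(y_i-z_i)/R=f_i(\by)-f_i(\bz)-(f_0(\by)-f_0(\bz))z_i/R$. By Lemma \ref{lem:noatom} and \eqref{eq:K0},
\begin{equation}\label{eq:lower}
m\,\Theta(\bzero,R)\le C\int_{B_R}S(\by,R)\dm{\by}\le Cm+C\sum_i\cW(f_i\bb)\le Cm+C\sum_i\cE(f_i\bb).
\end{equation}
In $\cE(f_i\bb)$ we may assume by symmetry that $\by\in B_{2R}$. The hypotheses of Lemma \ref{lem:short} hold by Proposition \ref{prop:B} and Lemma \ref{lem:noatom}. Since $|\nabla f_i|\le C/R$, that lemma and \eqref{eq:doubling} show that the pairs with $|\by-\bz|<\delta R$ contribute at most $C|\log\delta|^{-1}m\,\Theta(\bzero,R)$. The other pairs satisfy $|\by-\bz|\ge c\delta(R+|\bz|)$, so they contribute at most
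\[
C_\delta\int_{B_{2R}}\int\frac{|\bb\cdot\by|^p+|\bb\cdot\bz|^p}{(R+|\bz|)^{\alpha+p}}\dm{\bz}\dm{\by}\le C_\delta\,m\,S_\bb(\bzero,R).
\]
Here we used $\mu(B_{2R})\le Cm$ and $\int(R+|\bz|)^{-\alpha-p}\dm{\bz}\le CR^{-\alpha-p}m$, both of which follow from \eqref{eq:doubling}. Insert these bounds in \eqref{eq:lower} and take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:suff} shows that (iv) implies (ii). Clearly (ii) implies (i). Propositions \ref{prop:B} and \ref{prop:A} show that (i) implies (iv). Each step has the stated dependence of constants. Statements (ii) and (iii) are equivalent by the open mapping theorem.

Let $\Omega$ be bounded. Applying (ii) to $\bu-\bv$ with $\bv\in\cR$ and using Lemma \ref{lem:PK}, we obtain (v). Conversely (v) implies (iii), because $\cR\subset[W^{s,p}(\Omega)]^d$.
\end{proof}

\section{Fractional Korn's inequality for compactly supported fields}\label{sec:first}

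\begin{proof}[Proof of Theorem \ref{thm:first}]
(a) Let $J\subset\R$ be open and $f\in C_c^1(J)$, extended by zero. If $t$ lies in the component $(a,b)$ of $J$, then
\[
\int_{\R\setminus J}|t-t'|^{-1-sp}\dd t'\le(t-a)^{-sp}+(b-t)^{-sp},
\]
where an infinite endpoint contributes zero. Applying Lemma \ref{lem:Hardy} at each finite endpoint and summing over the components, we obtain
\begin{equation}\label{eq:oneD}
|f|_{W^{s,p}(\R)}^p\le C(s,p)\,|f|^p_{W^{s,p}(J)}.
\end{equation}
For $\be\in\Sph$ and $\ba\in\be^\perp$, let $J_{\be,\ba}=\{t:\ba+t\be\in\Omega\}$ and $f_{\be,\ba}(t)=\bu(\ba+t\be)\cdot\be$. Polar coordinates and Fubini's theorem give
\[
[\bu]^p_{\cX^{s,p}(\Omega)}=\frac12\int_{\Sph}\int_{\be^\perp}|f_{\be,\ba}|^p_{W^{s,p}(J_{\be,\ba})}\dd\ba\dd\be ,
\]
and the same formula holds with $\R^d$ in place of $\Omega$. Since $f_{\be,\ba}\in C_c^1(J_{\be,\ba})$, inequality \eqref{eq:oneD} implies
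\[
[\bu]_{\cX^{s,p}(\R^d)}\le C(s,p)\,[\bu]_{\cX^{s,p}(\Omega)}.
\]
It remains to use $|\bu|_{W^{s,p}(\R^d)}\le C[\bu]_{\cX^{s,p}(\R^d)}$. This was proved in \cite{SM}. It also follows from Theorem \ref{thm:main}: the set $\R^d$ satisfies \eqref{A} and \eqref{B}, and we may apply \eqref{eq:Korn} to $\bu(\lambda\,\cdot)$ and let $\lambda\to\infty$.

(b) Sufficiency is contained in Theorem \ref{thm:main}. For necessity it is enough, by the same theorem, to approximate each $\bu\in[C_c^\infty(\R^d)]^d$ in $W^{s,p}(\Omega)$ by fields in $[C_c^1(\Omega)]^d$. We recall the standard argument. For each $k$, cover $\partial\Omega$ by finitely many balls $B_{r_i}(\bx_i)$ with $r_i<1/k$ and $\sum r_i^{d-sp}\le C_1$, where $C_1$ does not depend on $k$. Put $\chi_k=\max_i\phi((\cdot-\bx_i)/r_i)$. Then
\[
|\chi_k|^p_{W^{s,p}(\R^d)}\le C\sum_ir_i^{d-sp}\le CC_1,\qquad\|\chi_k\|^p_{L^p(\R^d)}\le CC_1k^{-sp}.
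\]
As $p>1$, it follows that $\chi_k\rightharpoonup0$ in $W^{s,p}(\R^d)$. Mazur's lemma and mollification give smooth functions $\tilde\chi_k$, each equal to $1$ near $\partial\Omega$, that tend to zero strongly. The restrictions of $(1-\tilde\chi_k)\bu$ to $\Omega$ are the required approximations.
\end{proof}

\section{Applications of the characterization}\label{sec:appl}

We first note a sufficient condition for \eqref{A}. Suppose there is $L\ge2$ such that for all $\bx\in\Omega$, $r\le1/L$ and $\bb\in\Sph$,
\begin{equation}\label{eq:slab}
\mu(B_r(\bx))\le L\,\mu\big(\{\by\in B_{Lr}(\bx):|\bb\cdot(\by-\bx)|\ge r\}\big).
\end{equation}
Apply this to each term of the sum in \eqref{eq:dyadic} with $2^jr\le1/L$. The sets on the right lie outside $B_r(\bx)$ and have bounded overlap as $j$ varies. On the $j$th set, $|\bx-\by|$ is comparable to $2^jr$ and $|\bb\cdot\be_{\bx\by}|\ge1/L$. The remaining terms have a bounded sum. Hence \eqref{A} holds.

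\begin{proof}[Proof of Corollary \ref{cor:density}]
The set on the right of \eqref{eq:slab} has $\mu$-measure at least $(\kappa L^d-CL^{d-1})r^d$. So \eqref{eq:slab} holds for a large $L\ge200$. For $r\le1/L$ we also have $\Theta(\bx,r)\ge cr^{-\alpha}\mu(B_{200r}(\bx))\ge c\kappa r^{-sp}$, and \eqref{B} follows from \eqref{eq:trivial}. Now apply Theorem \ref{thm:main}.
\end{proof}

Observe that, at a given pair $(\bx,r)$, this proof uses the lower bound on $\mu(B_\rho(\bx))$ only for $200r\le\rho\le1$.

\begin{proof}[Proof of Proposition \ref{prop:examples}]
(a) Take $\bx=(t,\bzero)$, $h=t^a$ and $r=Lh$ with $L\ge1$, and let $\bb$ be the last coordinate vector. As $t\to0$, the indicator function of $(\Omega-\bx)/h$ converges almost everywhere to that of the cylinder $P=\{|\by'|<1\}$. Multiply \eqref{A} by $h^{sp}$ and let $t\to0$. Dominated convergence gives
\[
cL^{1-\alpha}\le\int_P\frac{\dd\by}{(L+|\by|)^\alpha}\le K\int_{P\setminus B_L}\frac{|y_d|^p}{|\by|^{\alpha+p}}\dd\by\le CKL^{1-\alpha-p}.
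\]
This is false for large $L$.

(b) For $n\ge1$, let $Q_n$ be the closed square with center $(4^{-n},0)$ and side $a_n=4^{-n}/10$. Let $H_n$ be the union of the closures of the squares removed from $Q_n$ in the first $n$ steps of the construction of the Sierpi\'nski carpet. Define
\[
\Omega=(-1,1)^2\setminus\Big(\{\bzero\}\cup\bigcup_nH_n\Big),\qquad G=\Omega\setminus\bigcup_nQ_n .
\]
Then $\Omega$ is a bounded domain. Its boundary has finite length because $\sum a_n(8/3)^n<\infty$. It lacks the measure density property because $\mu(Q_n)=(8/9)^n|Q_n|$.

The set $G$ does have the measure density property. So if $\bx\in\Omega$ and $\dist(\bx,G)\le100r$, the observation above gives \eqref{eq:slab} and \eqref{B} at $(\bx,r)$. We may therefore assume that $B_{100r}(\bx)\subset Q_n$ for some $n$. Put $D=\log_38$, $t_n=3^{-n}a_n$ and
\[
v(\rho)=\rho^2\min\{1,t_n/\rho\}^{2-D}.
\]
Counting the retained squares shows that $\mu(Q_n\cap B_\rho(\by))\approx v(\rho)$ for $\by\in\Omega\cap Q_n$ and $\rho\le a_n$.

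Take a triadic subsquare of $Q_n$ that contains $\bx$ and has side in $[10r,30r)$. It lies in $B_{50r}(\bx)$. Each of its four corner subsquares has $\mu$-measure at least $cv(r)$, and one of them is at distance at least $r$ from any given line. This proves \eqref{eq:slab}, and hence \eqref{A}.

Let $\gamma=p(1-s)$, so that $p-\alpha=\gamma-2$. If $\gamma\ge2$, then \eqref{B} is automatic. If $\gamma<2$, the layer cake formula gives
\[
I(\bx,r)\approx v(r)\int_0^r\rho^{\gamma-2}v(\rho)\frac{\dd\rho}\rho .
\]
Suppose $\gamma>2-D$. Since $v(\rho)\le(\rho/r)^Dv(r)$ for $\rho\le r$, we get $I(\bx,r)\le Cr^{\gamma-2}v(r)^2\le Cr^{p+\alpha}\Theta(\bx,r)^2$, which is \eqref{B}.

Suppose $\gamma\le2-D$. Fix $k\ge1$, and take $r=3^kt_n$ and $\bx\in\Omega\cap Q_n$ with $\dist(\bx,G)\ge a_n/10$. For large $n$, \eqref{eq:dyadic} gives
\[
\Theta(\bx,r)\le C\big(r^{-\alpha}v(r)+a_n^{-sp}\big)\le Cr^{-\alpha}v(r).
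\]
On the other hand, $\rho^{\gamma-2}v(\rho)\ge r^{\gamma-2}v(r)$ for $t_n\le\rho\le r$. Hence $I(\bx,r)\ge ck\,r^{p+\alpha}\Theta(\bx,r)^2$. As $k$ is arbitrary, \eqref{B} fails.
\end{proof}

\appendix
\section{Technical Lemmas}

The first lemma is the one-dimensional fractional Hardy inequality \cite{Dyda,LS}. The second is known on Lipschitz domains \cite[Lemma 2.1]{HMMS}, and we need it on measurable sets. We include short proofs of both.

\begin{lemma}\label{lem:Hardy}
If $sp>1$, $0<L\le\infty$ and $f\in C_c^1((0,L))$, then
\[
\int_0^L|f(t)|^pt^{-sp}\dd t\le C(s,p)\,|f|^p_{W^{s,p}((0,L))}.
\]
\end{lemma}

\begin{proof}
For $0<\varepsilon<1/2$,
\[
|f(t)|^p\le\frac{2^{p-1}}{\varepsilon t}\int_{\varepsilon t}^{2\varepsilon t}\big(|f(t)-f(t')|^p+|f(t')|^p\big)\dd t'.
\]
Multiply by $t^{-sp}$ and integrate. Using $|t-t'|\le t$ in the first term and Fubini's theorem in the second, we get
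\[
\int_0^L\frac{|f(t)|^p}{t^{sp}}\dd t\le\frac{2^{p-1}}\varepsilon|f|^p_{W^{s,p}((0,L))}+4^p\varepsilon^{sp-1}\int_0^L\frac{|f(t)|^p}{t^{sp}}\dd t .
\]
For small $\varepsilon$ the last term is absorbed.
\end{proof}

\begin{lemma}\label{lem:PK}
If $\Omega$ is bounded and measurable with $|\Omega|>0$, there is $C=C(d,s,p,\Omega)$ such that
\[
\inf_{\bv\in\cR}\|\bu-\bv\|_{L^p(\Omega)}\le C[\bu]_{\cX^{s,p}(\Omega)}\qquad\text{for all }\bu\in[L^p(\Omega)]^d .
\]
\end{lemma}

\begin{proof}
The matrix $\mathbf M(\bx)=\int_\Omega(\bx-\by)\otimes(\bx-\by)\dd\by$ is positive definite for every $\bx\in\R^d$. The operator
\[
\mathcal L\bu(\bx)=\mathbf M(\bx)^{-1}\int_\Omega(\bx-\by)\,\big((\bx-\by)\cdot\bu(\by)\big)\dd\by
\]
is bounded on $[L^p(\Omega)]^d$ and has finite rank, and $\mathcal L\bu$ is real analytic on $\R^d$. Moreover,
\[
\bu(\bx)-\mathcal L\bu(\bx)=\mathbf M(\bx)^{-1}\int_\Omega(\bx-\by)\,|\bx-\by|\,\cD(\bu)(\bx,\by)\dd\by ,
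\]
so $\|\bu-\mathcal L\bu\|_{L^p(\Omega)}\le C[\bu]_{\cX^{s,p}(\Omega)}$.

If the lemma fails, there are $\bu_k$ with $\|\bu_k\|_{L^p(\Omega)}=\dist_{L^p}(\bu_k,\cR)=1$ and $[\bu_k]_{\cX^{s,p}(\Omega)}\to0$. Along a subsequence $\mathcal L\bu_k$ converges in $L^p(\Omega)$, and hence so does $\bu_k$. The limit $\bu=\mathcal L\bu$ is analytic and has distance $1$ from $\cR$. By Fatou's lemma, $(\bu(\bx)-\bu(\by))\cdot(\bx-\by)=0$ almost everywhere on $\Omega\times\Omega$, and by analyticity this holds on $\R^d\times\R^d$. Differentiating once in $\bx$ and once in $\by$ gives $\nabla\bu(\bx)+\nabla\bu(\by)^T=0$. Thus $\bu\in\cR$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADDLO}
G.~Acosta, I.~Drelichman, R.~Dur\'an, F.~L\'opez-Garc\'ia, and I.~Ojea.
\newblock The fractional Korn inequality on uniform domains and new Korn inequalities for truncated seminorms.
\newblock arXiv:2601.08096, 2026.

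\bibitem{ABM}
G.~Alberti, D.~Bate, and A.~Marchese.
\newblock On the closability of differential operators.
\newblock {\em J. Funct. Anal.}, 2025.

\bibitem{DPR}
G.~De~Philippis and F.~Rindler.
\newblock On the structure of $\mathcal A$-free measures and applications.
\newblock {\em Ann. of Math.}, 184(3):1017--1039, 2016.

\bibitem{DLP}
S.~Di~Marino, D.~Lu\v{c}i\'c, and E.~Pasqualetto.
\newblock A short proof of the infinitesimal Hilbertianity of the weighted Euclidean space.
\newblock {\em C. R. Math.}, 358(7):817--825, 2020.

\bibitem{Dyda}
B.~Dyda.
\newblock A fractional order Hardy inequality.
\newblock {\em Illinois J. Math.}, 48(2):575--588, 2004.

\bibitem{Harutyunyan}
D.~Harutyunyan.
\newblock Singularity removal in nonlocal operator inequalities on uniform domains: A $(Q,1)\Rightarrow(\Omega,\rho)$ theorem.
\newblock arXiv:2610.39437, 2026.

\bibitem{HMMS}
D.~Harutyunyan, T.~Mengesha, H.~Mikayelyan, and J.~M. Scott.
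\newblock Fractional Korn's inequalities without boundary conditions.
\newblock arXiv:2302.14588, 2023.

\bibitem{HM1}
D.~Harutyunyan and H.~Mikayelyan.
\newblock On the fractional Korn inequality in bounded domains: Counterexamples to the case $ps<1$.
\newblock arXiv:2204.00999, 2022.

\bibitem{HM2}
D.~Harutyunyan and H.~Mikayelyan.
\newblock On nonlocal geometric rigidity estimates in bounded uniform domains.
\newblock arXiv:2611.08888, 2026.

\bibitem{LS}
M.~Loss and C.~Sloane.
\newblock Hardy inequalities for fractional integrals on general domains.
\newblock {\em J. Funct. Anal.}, 259(6):1369--1379, 2010.

\bibitem{Mengesha}
T.~Mengesha.
\newblock Fractional Korn and Hardy-type inequalities for vector fields in half space.
\newblock {\em Commun. Contemp. Math.}, 21(7), 2019.

\bibitem{MS}
T.~Mengesha and J.~M. Scott.
\newblock A fractional Korn-type inequality for smooth domains and a regularity estimate for nonlinear nonlocal systems of equations.
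\newblock {\em Commun. Math. Sci.}, 20(2):405--423, 2022. arXiv:2011.12407.

\bibitem{MS2}
T.~Mengesha and J.~M. Scott.
\newblock Consistency in fractional Korn's inequalities on Lipschitz domains.
\newblock arXiv:2610.33325, 2026.

\bibitem{Rutkowski}
A.~Rutkowski.
\newblock Fractional Korn's inequality on subsets of the Euclidean space.
\newblock arXiv:2102.11325, 2021.

\bibitem{Scott}
J.~M. Scott.
\newblock Nonlocal geometric rigidity inequalities and the justification of linearized peridynamics.
\newblock arXiv:2610.28268, 2026.

\bibitem{SM}
J.~Scott and T.~Mengesha.
\newblock A fractional Korn-type inequality.
\newblock {\em Discrete Contin. Dyn. Syst.}, 39(6):3315--3343, 2019.

\bibitem{Silling}
S.~A. Silling.
\newblock Reformulation of elasticity theory for discontinuities and long-range forces.
\newblock {\em J. Mech. Phys. Solids}, 48(1):175--209, 2000.

\bibitem{TM}
R.~Temam and A.~Miranville.
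\newblock {\em Mathematical Modeling in Continuum Mechanics}.
\newblock Cambridge University Press, second edition, 2005.

\bibitem{Zhou}
Y.~Zhou.
\newblock Fractional Sobolev extension and imbedding.
\newblock {\em Trans. Amer. Math. Soc.}, 367(2):959--979, 2015.

\end{thebibliography}

\end{document}
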